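# Binary zero correlation zone sequences attain the Tang–Fan–Matsufuji bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $K$ sequences of period $N$ have zero correlation at all shifts $|\tau|<Z$, then $N\ge KZ$. For binary sequences, the stronger bound $N\ge 2K(Z-1)$ has long been conjectured and serves as the definition of optimality. We disprove it. For every $Z$ there are binary sets with $N=KZ$ exactly. Moreover, the least period of a binary set is $(1+O(K^{-1/12}))KZ$, uniformly in $Z$. We deduce the asymptotically shortest length of optimal binary training for spatial modulation, which is one quarter of the length obtained from cross Z-complementary pairs.

## 1. Introduction

For real sequences $x,y$ on $\mathbb Z_N$, put $\theta_{x,y}(\tau)=\sum_k x(k)y(k+\tau)$. An **$(N,K,Z)$-set**, or zero correlation zone (ZCZ) set, is a family of nonzero sequences $x_1,\dots,x_K$ such that
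$$\theta_{x_i,x_j}(\tau)=0\quad\text{for }|\tau|<Z,\text{ unless } i=j \text{ and }\tau=0 .$$
It is *binary* if all entries are $\pm1$, and *ternary* if they lie in $\{0,\pm1\}$. The first $Z$ cyclic shifts of the $K$ sequences are mutually orthogonal. This gives the bound of Tang, Fan and Matsufuji [3]:
$$N\ge KZ. \tag{1}$$

### Previous results

Polyphase and ternary sets can attain (1); see [5, 10]. The binary constructions, beginning with Fan, Suehiro, Kuroyanagi and Deng [2] and including [4–7], stop at $N=2K(Z-1)$. This led to the following conjecture.

**Binary ZCZ conjecture.** Every binary $(N,K,Z)$-set with $K>1$ satisfies
$$N\ge 2K(Z-1). \tag{2}$$

The conjecture is recorded in [6, §V] and [7, Lemma 1], and (2) is quoted as the binary bound in [5, Lemma 1]. In those papers the zone width is our $Z-1$. Binary sets with equality in (2) are customarily called optimal. To my knowledge, no set violating (2) was known. In particular, binary sets attaining (1) were known only for $Z\le2$ and for the perfect sequence of length four.

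The same barrier appears in spatial modulation. Here a training matrix has $N_t$ rows of equal energy and $L$ columns, with exactly one nonzero entry in each column. Call it *binary* if its nonzero entries are $\pm1$. Liu, Yang, Guan and Xiao [1] showed that it gives optimal least-squares channel estimation for delay spread $\lambda$ exactly when its rows form an $(L,N_t,\lambda+1)$-set. Their design from cross Z-complementary pairs needs $L\ge4N_t\lambda$. Pai, Liu and Chen [8] reached $L=2N_t\lambda$. See [9] for further sparse designs.

### New results

**Theorem 1.** For every $Z\ge1$ there are infinitely many $K$ for which a binary $(KZ,K,Z)$-set exists.

Equivalently, for every $Z$ there are Hadamard matrices whose rows fall into blocks of $Z$ consecutive cyclic shifts.

Let $N(K,Z)$ be the least period of a binary set with parameters $K$ and $Z$.

**Theorem 2.** There is an absolute constant $C$ such that, for all $K,Z\ge1$,
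$$KZ\le N(K,Z)\le(1+CK^{-1/12})KZ .$$

Thus (2) fails for every $Z\ge3$ once $K$ exceeds an absolute constant.

**Theorem 3.** Let $N_t$ be a power of two and let $\lambda\ge1$. The least length $L$ of an optimal binary training matrix for spatial modulation satisfies
$$N_t(\lambda+1)\le L\le\bigl(1+C'\min(N_t,\lambda)^{-1/13}\bigr)N_t\lambda,$$
where $C'$ is an absolute constant.

The lower bounds in Theorems 2 and 3 are (1).

### Method and tools

We split the space of sequences into mutually orthogonal translation-invariant subspaces, called *bands*. Sequences in different bands have zero correlation at every shift. One large band carries ternary sequences with few zeros, and small bands carry sequences that fill those zeros. A Hadamard matrix then combines them into binary sequences. Almost perfect sequences [16] can be viewed as an instance of such filling, with two bands of equal size.

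We use Dirichlet's theorem on primes in progressions and the following published facts. We write $H_h$ for a Hadamard matrix of order $h$.

* **(F1)** $H_h$ exists if $h$ is a power of two, or if $h-1$ is a prime power congruent to $3$ modulo $4$ (Sylvester, Paley).
* **(F2)** $H_{4Y^2y}$ exists if $Y$ is a power of two and $1\le y\le Y$. This follows from Seberry's theorem [12] that $H_{2^ky}$ exists for $y>3$ and $k>2\log_2(y-3)$.
* **(F3)** $H_{4y^4}$ exists for every odd $y$ [13].
* **(F4)** For each prime power $q$ there is a ternary sequence of period $q^2+q+1$ with $q^2$ nonzero entries that is *perfect*, meaning that all its out-of-phase autocorrelations vanish [11].
* **(F5)** Let $p$ be an odd prime and $k$ be even. If $\psi$ is a nontrivial character of $\mathbb F_{p^{2k}}^*$ of order dividing $p+1$, then its Gauss sum is $-p^k$. This combines the theorems of Stickelberger and Davenport–Hasse [15, Theorems 5.16 and 5.14].

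Throughout, $e_i$ denotes a standard basis vector. The *weight* of a sequence is its number of nonzero entries.

## 2. A counterexample of period 224

On $\mathbb Z_7$ take
$$\pi_0=(-1,1,1,0,1,0,0),\qquad \pi_1=e_3,\quad \pi_2=e_5,\quad \pi_3=e_6 .$$
These sequences are perfect, and their supports partition $\mathbb Z_7$.

Split each row of $H_{28}$ as $(u,a,b,d)$, with parts of lengths $16,4,4,4$. Define four binary sequences on $\mathbb Z_{32}$:
$$\begin{aligned}
\eta_0&=(u,-u), & \eta_1&=(a,a,-a,-a,a,a,-a,-a),\\
\eta_2&=(b,-b,b,-b,b,-b,b,-b), & \eta_3&=(d,d,d,d,d,d,d,d).
\end{aligned}$$
If $T$ is the cyclic shift, these lie in the four orthogonal bands $T^{16}=-1$, $T^8=-1$, $T^4=-1$ and $T^4=1$, respectively. Set
$$x(k)=\sum_{j=0}^3\pi_j(k\bmod7)\,\eta_j(k\bmod32).$$
This is a binary sequence of period $224$. For two such sequences, the Chinese remainder theorem and the orthogonality of the bands give
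$$\theta_{x,x'}(\tau)=\sum_{j=0}^3\theta_{\pi_j,\pi_j}(\tau)\,\theta_{\eta_j,\eta'_j}(\tau).$$
This vanishes unless $7\mid\tau$. At $\tau=0$ it equals
$$4\cdot2\langle u,u'\rangle+8\langle a,a'\rangle+8\langle b,b'\rangle+8\langle d,d'\rangle,$$
which is zero for distinct rows of $H_{28}$. We have obtained a **binary $(224,28,7)$-set**, whereas (2) would require period at least $336$.

## 3. Proofs of Theorems 2 and 3

A **layered set of type $(N,t,B,\lambda)$** is a ternary $(N,tB,\lambda+1)$-set divided into $t$ *layers*. Each layer consists of $B$ sequences of weight $N/B$ whose supports partition $\mathbb Z_N$.

The case $B=1$ is a binary ZCZ set. The case $t=1$ is an optimal binary training matrix. Layers may always be discarded.

The next lemma adapts standard operations on ZCZ sets to layered sets.

**Lemma 4.** A layered set of type $(N,t,B,\lambda)$ yields layered sets of the following types:

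(a) $(N,th,B/h,\lambda)$, if $h\mid B$ and $H_h$ exists;

(b) $(hN,t/h,hB,h\lambda)$, if $h\mid t$;

(c) $(N,gt,B,Z-1)$, if $gZ\le\lambda+1$;

(d) $(hN,t,B,h\lambda)$, if $h\mid t$ and $H_h$ exists.

*Proof.* (a) Divide each layer into groups of $h$ sequences, and replace each group by the $h$ signed sums given by the rows of $H_h$. The $i$th sums from the groups of one layer form a new layer. At each shift $|\tau|\le\lambda$, the matrix of correlations is a scalar matrix. It remains scalar under this scaled orthogonal transformation.

(b) Divide the layers into groups of $h$. For $x$ in layer $i$ of a group, where $0\le i<h$, put $\tilde x(hk+i)=x(k)$, and let $\tilde x$ vanish elsewhere. Each group becomes one layer.

The correlation $\theta_{\tilde x,\tilde x'}(\tau)$ vanishes unless $i+\tau=i'+h\sigma$ for an integer $\sigma$, and then it equals $\theta_{x,x'}(\sigma)$. If $|\tau|\le h\lambda$, then $|\sigma|\le\lambda$. So a nonzero value forces $x=x'$ and $\sigma=\tau=0$.

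(c) Replace each layer by its shifts through $0,Z,\dots,(g-1)Z$.

(d) Apply (b) and then (a). ∎

**Proposition 5.** Let $q\ge4$ and $\nu\ge1$ be powers of two. Put $n=q^2+q+1$ and $h=q/2$. There is a layered set of type
$$(nq^2h\nu,\ h-1,\ n\nu,\ n-1).$$

*Proof.* Put $m=q^2\nu$ and $N=nhm$. Identify $\mathbb Z_N$ with $\mathbb Z_n\times\mathbb Z_{hm}$, and let $S$ be the subgroup of order $h$. Let $\pi$ be the perfect sequence from (F4), and let $D\subset\{0,\dots,n-1\}$ be its set of $q+1$ zeros.

*Main sequences.* Take one of the $h-1$ nonconstant rows of the Sylvester matrix $H_h$. For each coset of $S$ in $\mathbb Z_{hm}$, let $\eta$ equal that row on the coset and vanish elsewhere. Form $\pi\otimes\eta$.

These sequences have weight $q^2h$ and are mutually orthogonal. Since $\pi$ is perfect, their correlations vanish when $n\nmid\tau$. For a fixed row, their supports partition $\{k:k\bmod n\notin D\}$. Each sums to zero on every coset of $S$.

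*Filling sequences.* On $\mathbb Z_m$, the sequences
$$e_i+(-1)^ie_{i+m/2},\qquad 0\le i<m/2,$$
form a layered set of type $(m,1,m/2,1)$. Indeed, $m/2$ is even, so two of them with indices of equal parity have disjoint supports after one is shifted by $\pm1$. Two with indices of opposite parity lie in the orthogonal bands $T^{m/2}=\pm1$.

Lemma 4(a) turns this into a set of type $(m,q^2/2,\nu,1)$. Since $(h-1)(q+1)\le q^2/2$, we can assign a different layer of it to each pair consisting of a nonconstant row of $H_h$ and an element $d\in D$. For each $\xi$ in the assigned layer, define $y$ on $\mathbb Z_N$ by
$$y(d+ni)=\xi(i\bmod m),\qquad y(k)=0\ \text{ if }k\not\equiv d\pmod n .$$
Then $y$ has weight $q^2h$. It is constant on the cosets of $S$, so it is uncorrelated with the main sequences at every shift.

Let $|\tau|<n$. The correlation $\theta_{y,y'}(\tau)$ of two filling sequences vanishes unless $d+\tau=d'+n\sigma$. In that case $|\sigma|\le1$, and the correlation is $h\theta_{\xi,\xi'}(\sigma)$. A nonzero value forces $\xi=\xi'$ and $\sigma=0$, hence $d=d'$ and $\tau=0$.

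The main and filling sequences belonging to one row of $H_h$ form a layer. ∎

**Proposition 6.** For all $t,Z\ge1$ and every power of two $B$, there is a layered set of type $(N,t,B,Z-1)$ with $N\le(1+Ct^{-1/12})\,tBZ$.

*Proof.* We may assume $t\ge32\cdot4^{12}$. Smaller $t$ are covered by discarding layers and enlarging $C$. Let $q$ be the largest power of two with $32q^{12}\le t$.

Apply Proposition 5 with $\nu=16q^4B$. Since $n\le2q^2$, (F2) gives a Hadamard matrix of order $16q^4n$. Lemma 4(a) therefore gives a set of type $(N_0B,t_0,B,\lambda_0)$, where
$$N_0=8q^7n,\qquad t_0=8q^4(q-2)n,\qquad\lambda_0=q^2+q .$$
These parameters satisfy $4q^7\le t_0\le8q^7$ and
$$\frac{t_0\lambda_0}{N_0}=\Bigl(1-\frac2q\Bigr)\Bigl(1+\frac1q\Bigr)\ge1-\frac2q .$$

Put $g=\lceil t/(t_0-4q^3)\rceil$ and $X=gZ/\lambda_0$. The choice of $q$ gives $X\ge2q^3$. Choose $j\ge0$ with $2^{j+1}q^3\le X<2^{j+2}q^3$, and set
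$$y=\lceil X/(2^{j+2}q^2)\rceil\le q,\qquad\rho=2^j\cdot4q^2y .$$
Then $X\le\rho\le(1+2/q)X$.

By (F2), $H_{4q^2y}$ exists. Discard fewer than $4q^3$ layers so that $4q^2y$ divides the number remaining. Apply Lemma 4(d) once with $h=4q^2y$ and $j$ times with $h=2$. The period is now $N=\rho N_0B$, and the last parameter is $\rho\lambda_0\ge gZ$. Lemma 4(c) then produces at least $t$ layers with last parameter $Z-1$.

Finally, $gt_0=(1+O(q^{-4}))t$, so
$$N\le\frac{1+2/q}{1-2/q}\,gt_0BZ=(1+O(1/q))\,tBZ .$$
Since $1/q=O(t^{-1/12})$, the proposition follows. ∎

*Proof of Theorem 2.* Take $B=1$ and $t=K$. ∎

*Proof of Theorem 3.* Let $\ell=\min(N_t,\lambda)$, and let $t$ be the largest power of two not exceeding $\ell^{12/13}$. Apply Proposition 6 with $B=N_t/t$ and $Z=\lceil\lambda/t\rceil+1$, and then Lemma 4(b) with $h=t$. The result has one layer of $N_t$ sequences and last parameter at least $\lambda$. Its period is at most
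$$(1+Ct^{-1/12})N_t(\lambda+2t)=(1+O(\ell^{-1/13}))N_t\lambda .\qquad∎$$

## 4. Bands with orthogonal binary bases

To attain (1) exactly, every band must be used in full. This section constructs bands of prescribed dimensions that have orthogonal bases of $\pm1$ vectors.

The *density* of a subspace $E\subseteq\mathbb R^X$ is $\delta(E)=\dim E/|X|$. Call $E$ **flat** if it has an orthogonal basis of $\pm1$ vectors. Call it **stably flat** if $E\otimes\mathbb R^M$ is flat for some power of two $M$; every larger power of two then works too. Both properties are preserved by orthogonal sums, tensor products and permutations of coordinates.

Write $\mathbf 1_v$ for the line of constant vectors in $\mathbb R^v$, and $O_v$ for its orthogonal complement. For $M$ a power of two, call an odd integer $v$ **$M$-good** if $O_{2v}\otimes\mathbb R^M$ is flat. In that case, adding $\mathbf 1_{2v}\otimes\mathbb R^M$ shows that $\mathbb R^v\otimes\mathbb R^{2M}$ is flat.

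**Lemma 7.** Let $v$ be $M$-good, and let $E,F$ be orthogonal flat subspaces with $\dim E\le\dim F$. Then
$$\bigl((E\otimes O_v)\oplus(F\otimes\mathbb R^v)\bigr)\otimes\mathbb R^{2M}$$
is flat.

*Proof.* Fix orthogonal $\pm1$ bases of $E$ and $F$. Match each basis vector $e$ of $E$ with a different basis vector $f$ of $F$. The ternary vectors $e_\pm=(e\pm f)/2$ have complementary supports of equal size. Hence
$$(y,y')\longmapsto e_+\otimes y+e_-\otimes y'$$
is a scaled isometry from $\mathbb R^{2v}$ onto $\operatorname{span}(e,f)\otimes\mathbb R^v$, and it takes $\pm1$ vectors to $\pm1$ vectors.

It maps $\mathbf 1_{2v}$ onto $e\otimes\mathbf 1_v$. So it maps $O_{2v}$ onto $(e\otimes O_v)\oplus(f\otimes\mathbb R^v)$. This space, and $f\otimes\mathbb R^v$ for each unmatched $f$, becomes flat on tensoring with $\mathbb R^{2M}$. ∎

**Lemma 8.** (a) Every odd $v$ is $M$-good for some $M$.

(b) If $p$ is odd, then a single $M$ works for all powers of $p$.

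Part (a) is a form of Craigen's signed-group construction [14]. We include a proof.

*Proof.* (a) Let $T$ be the cyclic shift of order $v$. Let $S=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $D=\operatorname{diag}(1,-1)$. List the matrices
$$I\otimes I_2,\quad I\otimes S,\quad(T^i+T^{-i})\otimes I_2,\quad(T^i-T^{-i})\otimes S\qquad\bigl(1\le i\le\tfrac{v-1}2\bigr)$$
as $W_1,\dots,W_{v+1}$. They commute, each is symmetric or skew, and their supports partition the $2v\times2v$ array. Also $\sum_aW_aW_a^{\mathsf T}=2vI$.

Put $X_a=S$ if $W_a$ is symmetric, and $X_a=SD$ if it is skew. The signed permutation matrices
$$P_a=D^{\otimes(a-1)}\otimes X_a\otimes I_2^{\otimes(v+1-a)}$$
have order $M=2^{v+1}$ and anticommute pairwise. The matrices $W_a\otimes P_a$ are therefore symmetric and anticommute pairwise. Their sum $W$ satisfies $WW^{\mathsf T}=2vI$, and each $M\times M$ block of $W$ is a signed permutation matrix.

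Multiply the block columns on the right by signed permutation matrices, so that the first block row becomes $(I,\dots,I)$. Then multiply every block row on the left by $H_M$. The result is a Hadamard matrix whose first $M$ rows span $\mathbf 1_{2v}\otimes\mathbb R^M$. Its other rows span $O_{2v}\otimes\mathbb R^M$.

(b) Write a power of $p$ as $vy$, where $v\in\{1,p,p^2,p^3\}$ and $y$ is a fourth power. Choose $M_0$ so that these four values of $v$ are $M_0$-good.

By (F3), $H_{4y}$ exists. After its columns are negated and permuted suitably, its first two rows span $\mathbf 1_{2y}\otimes\mathbb R^2$. So $y$ is $2$-good. Now
$$O_{2vy}=(\mathbf 1_{2v}\otimes O_y)\oplus(O_{2v}\otimes\mathbb R^y).$$
Lemma 7, with $E=\mathbf 1_{2v}\otimes\mathbb R^{M_0}$ and $F=O_{2v}\otimes\mathbb R^{M_0}$, shows that $vy$ is $4M_0$-good. ∎

It follows that $\mathbb R^v$ is stably flat for every odd $v$. It also follows that:

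> **(∗)** If $E,F$ are orthogonal and stably flat, $\dim E\le\dim F$, and $v$ is odd, then $(E\otimes O_v)\oplus(F\otimes\mathbb R^v)$ is stably flat.

**Lemma 9 (equal bands).** Let $r\ge1$, and let $b$ be a positive multiple of $U_r=\prod_{i=1}^r(4^i-1)$. For the cyclic group $\Gamma_0$ of order $4^rb$, there is an orthogonal decomposition
$$\mathbb R^{\Gamma_0}=F_*\oplus F_1\oplus\dots\oplus F_r$$
into translation-invariant, stably flat subspaces, such that $\delta(F_i)=1/b$ for $1\le i\le r$ and $F_r$ contains the constants.

*Proof.* Write $b=2^au$ with $u$ odd, so that $\Gamma_0=\mathbb Z_{2^{a+2r}}\times\mathbb Z_u$.

On the first factor, let $J_l$ be the space of functions invariant under the subgroup of order $2^l$. Put $L_l=J_{l-1}\ominus J_l$, and let $J=J_{a+2r}$ be the constants. The spaces $J_l$ and $L_l$ are invariant and have density $2^{-l}$. They are flat, since they are spanned by Walsh functions of the binary digits.

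On $\mathbb Z_u$, for $d\mid u$, let $\Pi_d$ be the invariant space of functions of period $d$. In suitable coordinates,
$$\Pi_d=\mathbb R^d\otimes\mathbf 1_{u/d},\qquad\Pi_d^\perp=\mathbb R^d\otimes O_{u/d}.$$

Define
$$\begin{aligned}
F_i&=(L_{a+2i}\otimes\Pi_{4^i-1})\oplus\bigl(L_{a+2i+1}\otimes(\Pi_3\ominus\Pi_1)\bigr)\qquad(1\le i<r),\\
F_r&=(J\otimes\Pi_{4^r-1})\oplus(L_{a+2r}\otimes\Pi_1).
\end{aligned}$$
These spaces are invariant and mutually orthogonal. For every $i\le r$,
$$\delta(F_i)=\frac{4^i-1}{4^ib}+\frac1{4^ib}=\frac1b .$$

Both summands of $F_r$ are stably flat. For $i<r$, write $4^i-1=3d$. Up to a permutation of coordinates and a tensor factor $\mathbf 1_{u/(3d)}$, the space $F_i$ is
$$\bigl((L_{a+2i}\otimes\mathbb R^d)\otimes\mathbb R^3\bigr)\oplus\bigl((L_{a+2i+1}\otimes\mathbf 1_d)\otimes O_3\bigr).$$
This is stably flat by (∗).

Let $F_*$ be the orthogonal complement of $F_1\oplus\dots\oplus F_r$. It is the orthogonal sum of:

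1. the stably flat spaces $L_l\otimes\mathbb R^u$ for $l\le a$, and $L_{a+2i+1}\otimes\Pi_1$ for $1\le i<r$;
2. the space $L_{a+1}\otimes\mathbb R^u$;
3. one space of the form $Y\otimes\Pi_d^\perp$ for each $Y\in\{L_{a+2},\dots,L_{a+2r},J\}$, where $d$ depends on $Y$.

The dimensions of these $Y$ add up to $\dim J_{a+1}=\dim L_{a+1}$. By partitioning its Walsh basis, split $L_{a+1}$ into flat spaces $Y'$ with $\dim Y'=\dim Y$. Apply (∗) with $E=Y\otimes\mathbb R^d$, $F=Y'\otimes\mathbb R^d$ and $v=u/d$. It shows that each $(Y\otimes\Pi_d^\perp)\oplus(Y'\otimes\mathbb R^u)$ is stably flat. Hence $F_*$ is stably flat. ∎

## 5. Proof of Theorem 1

For $Z=1$, take any Hadamard matrix. Now fix $Z\ge2$. Put $\varepsilon_0=Z-1$, and $\varepsilon_j=-1$ for $1\le j<Z$.

### Step 1. The bands

Let $Z'$ be the odd part of $Z$. Choose a power of two $c\ge2Z$ with $c\equiv1\pmod{Z'}$, and put $r=cZ$. By Dirichlet's theorem there is a prime $p>c$ with
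$$p\equiv-c\pmod{U_rZ'},\qquad p\equiv-1\pmod{Z/Z'} .$$
Then $Z\mid p+1$. The number $b=Z(p+c)$ is divisible by $U_r$ and is not divisible by $p$. Take $\Gamma_0,F_*,F_1,\dots,F_r$ from Lemma 9.

Let $v$ be a power of $p$, to be fixed in Step 2. The group $\Gamma_1=\Gamma_0\times\mathbb Z_v$ is cyclic. The space $\mathbb R^{\Gamma_1}$ is the orthogonal sum of the invariant subspaces
$$\begin{aligned}
E_*&=F_*\otimes\mathbb R^v,\\
E_0&=\bigl((F_1\oplus\dots\oplus F_{Z-1})\otimes O_v\bigr)\oplus\bigl((F_Z\oplus\dots\oplus F_c)\otimes\mathbb R^v\bigr),\\
E_j&=(F_j\otimes\mathbf 1_v)\oplus\bigl((F_{jc+1}\oplus\dots\oplus F_{jc+c})\otimes\mathbb R^v\bigr)\qquad(1\le j<Z).
\end{aligned}$$
Their densities are
$$\alpha:=\delta(E_*)=\frac{pZ}b=\frac p{p+c},\qquad\delta(E_j)=\frac1b\Bigl(c-\frac{\varepsilon_j}v\Bigr)\quad(0\le j<Z). \tag{3}$$
By Lemmas 7 and 8(b), there is a power of two $M$, **independent of $v$**, such that $E_*\otimes\mathbb R^M$ and all the $E_j\otimes\mathbb R^M$ are flat.

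### Step 2. The cyclic group

Choose $q=p^e$, with $e$ a positive multiple of $4$, such that $q\equiv1\pmod{16M|\Gamma_0|^2}$. Put
$$\kappa=\frac{q-1}{16M|\Gamma_0|},\qquad Q=q^Z,\qquad n=\frac{Q-1}{q-1},\qquad w=\frac Qq,\qquad v=\frac{\sqrt Q}p .$$
Since $q\equiv1\pmod Z$, we have $Z\mid n$. Since $w$ is an odd fourth power, $H_{4w}$ exists by (F3).

As $|\Gamma_0|$ divides $\kappa$, every prime factor of $Q-1$ divides $4n\kappa$. So Dirichlet's theorem gives infinitely many $\nu\equiv1\pmod{Q-1}$ for which $4n\kappa\nu-1$ is prime. Fix one, and put $\mu=4\kappa\nu$. Then $H_{n\mu}$ exists by (F1).

The group
$$G=\mathbb F_Q^*\times\mathbb Z_{vw\nu}$$
is cyclic, and we write it multiplicatively. Let $T_g$ denote translation by $g$ on $\mathbb R^G$. Put $m=M|\Gamma_1|$. The subgroup $\Gamma=\mathbb F_q^*\times\mathbb Z_{vw\nu}$ has index $n$ and order $4mw\mu$, so
$$N:=|G|=4mw\,n\mu .$$
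Identify $\Gamma_1$ with the subgroup of $\Gamma$ of that order. Then $\Gamma_0\le\mathbb F_q^*$.

Let $A_0$ be the subgroup of index $Z$ in $G$, and let $A_1,\dots,A_{Z-1}$ be its other cosets. Since $Z\mid n$, we have $\Gamma\le A_0$. Under any identification of $G$ with $\mathbb Z_N$, the subgroup $A_0$ consists of the multiples of $Z$.

For $E\in\{E_*,E_0,\dots,E_{Z-1}\}$, define
$$\widehat E=\{x\in\mathbb R^G:\ \text{for each }g\in G,\text{ the function }\gamma\mapsto x(g\gamma)\text{ on }\Gamma_1\text{ lies in }E\}.$$
These bands are $G$-invariant and mutually orthogonal. Since $E$ is invariant, membership need only be checked for one $g$ in each coset of $\Gamma_1$.

### Step 3. A relative difference set

Let $\operatorname{Tr}$ be the trace from $\mathbb F_Q$ to $\mathbb F_q$. We use the classical relative difference set [17]
$$R=\{\rho\in\mathbb F_Q^*:\operatorname{Tr}\rho=1\},\qquad\mathcal R=\sum_{\rho\in R}T_\rho .$$
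The $w$ elements of $R$ lie in distinct cosets of $\Gamma$.

Consider the equations $\operatorname{Tr}\rho=\operatorname{Tr}(y\rho)=1$. They have $w$ solutions $\rho$ if $y=1$, none if $y\in\mathbb F_q\setminus\{1\}$, and $w/q$ if $y\notin\mathbb F_q$. Thus
$$\mathcal R^{\mathsf T}\mathcal R=wI+\frac wq\sum_{y\in\mathbb F_Q\setminus\mathbb F_q}T_y .$$
The last sum runs over a union of cosets of $\Gamma_0$. It annihilates $\widehat E_*$, because $F_*$ is orthogonal to the constants. Therefore
$$\langle\mathcal Rx,T_g\mathcal Rx'\rangle=w\langle x,T_gx'\rangle\qquad(x,x'\in\widehat E_*,\ g\in G). \tag{4}$$

We next compute $w_j=|R\cap A_j|$. Let $\psi$ be a nontrivial character of $\mathbb F_Q^*$ with $\psi^Z=1$. It is trivial on $\mathbb F_q^*$. Let $R_0$ be the set of nonzero elements of trace zero, and write $\psi(R)=\sum_{\rho\in R}\psi(\rho)$, and likewise for $R_0$.

Summing $\psi$ over $\mathbb F_Q^*$ gives $\psi(R_0)+(q-1)\psi(R)=0$. Grouping the terms of the Gauss sum of $\psi$ by their trace shows that it equals
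$$\psi(R_0)-\psi(R)=-q\,\psi(R).$$
By (F5), the Gauss sum is $-\sqrt Q$. Hence $\psi(R)=\sqrt Q/q=w/(pv)$. Fourier inversion on $G/A_0$ now gives
$$w_j=\frac wZ\Bigl(1+\frac{\varepsilon_j}{pv}\Bigr).$$
Together with (3), this yields the identity for which the bands were designed:
$$\alpha w_j+w\,\delta(E_j)=\frac{w(p+c)}b=\frac wZ\qquad(0\le j<Z). \tag{5}$$

### Step 4. Ternary sequences

For each coset $X$ of $\Gamma$, choose representatives of the cosets of $\Gamma_1$ within $X$. This identifies the functions supported on $X$ with
$$(\mathbb R^{\Gamma_1}\otimes\mathbb R^M)\otimes\mathbb R^{4w\mu}.$$
Those lying in $\widehat E$ correspond to $(E\otimes\mathbb R^M)\otimes\mathbb R^{4w\mu}$. Fix orthogonal $\pm1$ bases of the spaces $E\otimes\mathbb R^M$. We define two kinds of *piece*, each of which is a family of ternary sequences.

* **Narrow pieces.** Take a coset $X\subseteq A_j$ of $\Gamma$, a basis vector $f$ of $E_j\otimes\mathbb R^M$, and a row $h$ of $H_{4w}$. The piece is $\{f\otimes h\otimes e_k:1\le k\le\mu\}$. Its supports partition $X$.
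* **Wide pieces.** Take a coset $X\subseteq A_0$ of $\Gamma$, a basis vector $f$ of $E_*\otimes\mathbb R^M$, and a row $h$ of $H_4$. The piece is $\{\mathcal R(f\otimes h\otimes e_k):1\le k\le w\mu\}$. The cosets $\rho X$ with $\rho\in R$ are distinct, so these sequences are ternary and their supports partition $RX$.

Every sequence in either kind of piece has weight $4mw$.

We claim that all these sequences together form a ZCZ set with zone $|\tau|<Z$. Sequences in different bands are uncorrelated at every shift. Those in $\widehat E_j$ are mutually orthogonal and supported in $A_j$, so their correlations vanish at every shift outside $A_0$. The same holds for the sequences in $\widehat E_*$ before $\mathcal R$ is applied. By (4), it still holds afterwards. This proves the claim.

### Step 5. Assembling the layers

A coset $X\subseteq A_j$ of $\Gamma$ is covered by $4mw\,\delta(E_j)$ narrow pieces. It is covered by $4m\alpha w_j$ wide pieces, since $\rho^{-1}X\subseteq A_0$ for exactly $w_j$ elements $\rho\in R$. By (5), every coset of $\Gamma$ is therefore covered by exactly
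$$t=4mw/Z$$
pieces.

The total number of wide pieces is $4m\alpha n/Z$. This is at most $t$, because $n/w<q/(q-1)$ and $\alpha\le p/(p+1)\le(q-1)/q$.

Create $t$ layers, and put the wide pieces into distinct layers. For each coset $X$ of $\Gamma$, the number of layers not yet covering $X$ equals the number of narrow pieces on $X$. Give one of these narrow pieces to each such layer.

The supports in each layer now partition $G$. We have a layered set of type $(N,t,n\mu,Z-1)$. Lemma 4(a), applied with $H_{n\mu}$, turns it into a binary $(N,K,Z)$-set with
$$K=t\,n\mu=N/Z .$$
The infinitely many choices of $\nu$ give infinitely many values of $K$. ∎

## 6. Remarks

1. The sets of Theorem 1 are extremely large. Proposition 5 is explicit and much smaller. The exponents in Theorems 2 and 3 have not been optimized.

2. Equality in (1) requires a Hadamard matrix of order $KZ$, so it cannot hold for all $K$ and $Z$. If the Hadamard conjecture is true, every $\nu\equiv1\pmod{Q-1}$ is allowed in Step 2. The proof then gives $N(K,Z)=KZ+O_Z(1)$.

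3. We do not determine $N(K,Z)$ for small fixed $K$. For $K=1$, equality in (1) is the circulant Hadamard problem.
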